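\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\CUB}{\mathrm{CUB}}
\newcommand{\RLB}{\mathrm{RLB}}
\newcommand{\HLB}{\mathrm{HLB}}
\newcommand{\NIL}{\mathrm{NIL}}
\newcommand{\PIC}{\mathrm{PIC}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\cB}{\mathcal{B}}
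\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ov}{\overline}

\begin{document}

\title[Line bundles on 1-motives over an arbitrary base]
{Line bundles and morphisms of 1-motives over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{14K30, 14C22}
\keywords{1-motives, line bundles, Theorem of the Cube, biextensions, seminormality}

\begin{abstract}
Bertolin and Brochard constructed a homomorphism $\Phi:\Pic(M)/\Pic(S)\to\Hom(M,M^*)$ for a 1-motive $M$ over a normal scheme $S$. We construct $\Phi$ over every scheme $S$, we compute its kernel, and we show that its image consists, \'etale locally, of all symmetric morphisms. The main step is to split off the cubical line bundles as a canonical direct factor of the category of line bundles on $M$. We then give a necessary and sufficient condition on the pair $(S,M)$ for the \emph{Theorem of the Cube} to hold. Finally we extend $\Phi$, again over any base, to the case where the toric rank of the underlying semi-abelian scheme is allowed to jump.
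\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A line bundle $L$ on an abelian scheme $A$ over $S$ gives a homomorphism $\varphi_L:A\to A^*$, $a\mapsto\mu_a^*L\otimes L^{-1}$, where $\mu_a$ denotes translation. The map $L\mapsto\varphi_L$ exists over any base, its kernel in $\Pic(A)/\Pic(S)$ is $\Ext^1(A,\Gm)$, and \'etale locally its image is the group of symmetric homomorphisms. Deligne's 1-motives \cite[\S10]{De} form a larger category with a duality $M\mapsto M^*$. Such an object is a complex $M=[u:X\to G]$ in degrees $-1$ and $0$, in which $X$ is a lattice (a group scheme \'etale locally isomorphic to some $\ZZ^r$) and $G$ is an extension of an abelian scheme $A$ by a torus $T$. Line bundles on $M$ are line bundles on the stack $\cM=[G/X]$.

In \cite[Theorem 1.1]{BB}, Bertolin and Brochard construct a functorial homomorphism $\Phi:\Pic(M)/\Pic(S)\to\Hom(M,M^*)$ when $S$ is normal or $T=0$. Both of their constructions use the Theorem of the Cube for $G$, which fails over a general base. Three questions remain:
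\begin{enumerate}
\item Does $\Phi$ exist without any hypothesis on $S$?
\item What are its kernel and its image?
\item For which pairs $(S,M)$ does the Theorem of the Cube hold?
\end{enumerate}
We answer all three. Our main result is the following. The group $\NIL^1(M)$ that appears in it is described below, and it vanishes when $S$ is seminormal.

\begin{theorem}\label{thm:main}
Let $M$ be a 1-motive over an arbitrary scheme $S$.
\begin{enumerate}
\item There is a unique homomorphism
\[
\Phi:\Pic(M)/\Pic(S)\longrightarrow\Hom(M,M^*)
\]
such that, for every line bundle $\cL$ and every $s\in S$, the fiber $\Phi(\cL)_s$ is the morphism attached to $\cL_s$ in \cite{BB}. It is functorial in $M$ and in $S$, and it agrees with the homomorphism of \cite{BB} whenever the latter is defined.
\item The morphisms $\Phi(\cL)$ are symmetric, and there is an exact sequence
\begin{multline*}
0\longrightarrow\Ext^1(M,\Gm)\oplus\NIL^1(M)\longrightarrow\Pic(M)/\Pic(S)\\
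\stackrel{\Phi}{\longrightarrow}\Hom^{\sym}(M,M^*)
\stackrel{\partial}{\longrightarrow}\mathbb H^1(S_{\text{\rm\'et}},M^*)
\end{multline*}
with $2\partial=0$. In particular, a morphism $M\to M^*$ is \'etale locally defined by a line bundle if and only if it is symmetric.
\end{enumerate}
\end{theorem}

The obstruction $\partial$ is already nonzero for certain abelian surfaces over $\mathbb Q$ \cite{PS}. In \cite[Remark 5.5]{BB} it is observed that $\Phi$ need not be surjective, but its image is not determined there.

\medskip
\textbf{D\'evissage of the Picard group of $M$}: A primitive character $\chi$ of $T$ pushes $M$ down to a $\Gm$-torsor over $\ov M=[X\to A]$. Adding a zero section to this torsor gives a fibration $V_\chi$ in affine lines. A \emph{nil line bundle} on $M$ is, locally, a finite family of line bundles on the $V_\chi$, each trivialized along the zero section (Definition \ref{def:nil}). It defines a line bundle on $M$ by pullback and tensor product. We write $\NIL(M)$, $\CUB(M)$, $\RLB(M)$ and $\PIC(M)$ for the groupoids of nil, cubical, rigidified and arbitrary line bundles on $M$. An exponent $1$ indicates the group of isomorphism classes. In Section \ref{sec:devissage} we prove

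\begin{theorem}\label{thm:split}
For a 1-motive $M$ over any scheme $S$, the tensor product is an equivalence
\[
\PIC(S)\times\CUB(M)\times\NIL(M)\stackrel{\sim}{\longrightarrow}\PIC(M),
\]
compatible with base change. It identifies $\CUB^1(M)$ with the group of those $\cL\in\Pic(M)$ for which the line bundle $\theta(\cL)$ on $M^3$ is trivial.
\end{theorem}

Thus every line bundle has a cubical component, even if it has no cubical structure. We define $\Phi$ through this component in Section \ref{sec:Phi}. The theorem also shows that $\CUB^1(M)\to\Pic(M)/\Pic(S)$ is always injective, which corrects an assertion made in \cite[Remark 7.4]{BB}.

\medskip
\textbf{Theorem of the Cube}: Following Breen \cite{Br}, one says that $M$ satisfies the Theorem of the Cube if $\CUB(M)\to\RLB(M)$ is an equivalence. This holds over a normal base by \cite[Theorem 7.1]{BB}. Let $Y$ be the character lattice of $T$ and let $Y^\circ$ be the complement of its zero section. This is an \'etale $S$-scheme. Let $Z\subset Y^\circ$ be the closed subscheme of the characters that extend to a morphism $M\to\Gm$. We say that $Y^\circ$ is \emph{seminormal along} $Z$ if, locally, a function on its seminormalization and a compatible function on $Y^\circ\setminus Z$ always come from a unique function on $Y^\circ$ (Definition \ref{def:along}). In Section \ref{sec:cube} we prove

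\begin{theorem}\label{thm:cube}
Let $M$ be a 1-motive over any scheme $S$. Then $M$ satisfies the Theorem of the Cube over every \'etale $S$-scheme if and only if $Y^\circ$ is seminormal along $Z$.
\end{theorem}

\begin{corollary}\label{cor:cube}
\begin{enumerate}
\item All 1-motives over all \'etale $S$-schemes satisfy the Theorem of the Cube if and only if $S$ is seminormal.
\item A 1-motive satisfies the Theorem of the Cube after every base change if and only if none of its geometric fibers has a nonzero morphism to $\Gm$.
\end{enumerate}
\end{corollary}

\textbf{Degenerations}: A \emph{semi-abelian scheme} is a smooth separated commutative group scheme whose fibers are extensions of abelian varieties by tori. Its toric rank may vary. For such a $G$, the role of $M^*$ is played by the dual stack $D(\cM)=\mathcal Hom(\cM,B\Gm)$, and $\Phi$ is constructed over a normal base in \cite[Corollary 7.2]{BB}. Normality can be dropped here too (Section \ref{sec:degenerate}).

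\begin{theorem}\label{thm:degenerate}
Let $S$ be any scheme, let $X\to G$ be a homomorphism from a lattice to a semi-abelian $S$-scheme, and put $\cM=[G/X]$. There is a unique homomorphism $\Phi:\Pic(\cM)/\Pic(S)\to\Hom(\cM,D(\cM))$ that agrees on every fiber with the construction of \cite{BB}. It is functorial in $[X\to G]$ and in $S$.
\end{theorem}

We do not treat groups with unipotent parts, which \cite[Corollary 7.2]{BB} allows over a normal base.

We close with the sources of the method. The model for Theorem \ref{thm:split} is Weibel's decomposition of $\Pic(R[t,t^{-1}])$ \cite{We}. In several variables, the nil terms of $K$-theory are indexed by the rays of a lattice \cite{Da,HW}. Lemma \ref{lem:laurent} is the counterpart of this fact for units and line bundles, and we claim no novelty for it. The passage from cubical line bundles to morphisms comes from \cite{BB}, as does the cocycle used in Lemma \ref{lem:standard}. The construction in Proposition \ref{prop:image} follows the relation between the trivializations $\tau$ and $\psi$ in the degeneration data of Faltings and Chai \cite[Chapters II, III]{FC}. Brauer groups of 1-motives and divisorial correspondences on extensions of abelian schemes by tori were studied after \cite{BB} by Bertolin and Galluzzi \cite{BG1,BG2}. Seminormal bases also arise in Ribeiro's work on character sheaves \cite{Ri}.

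\section{Notation}\label{sec:notation}

Picard groupoids and Picard stacks are strictly commutative \cite[XVIII 1.4]{SGA4}. For a Picard groupoid $\mathrm P$ we write $\mathrm P^0$ for the automorphism group of the unit and $\mathrm P^1$ for the group of isomorphism classes. We write $\mathrm P=0$ if both vanish. A morphism of Picard stacks is an equivalence if it induces isomorphisms on the two associated sheaves.

Except in Section \ref{sec:degenerate}, $M=[u:X\to G]$ is a 1-motive over $S$. The group $G$ is written multiplicatively, with unit $e$, and $\pi:G\to A$ is the projection. The stack $\cM=[G/X]$ is a $T$-torsor over $\ov\cM=[A/X]$. We have $M^*=[u':Y\to G']$, where $G'$ classifies the extensions of $\ov M$ by $\Gm$ and $u'(\chi)=\chi_*M$. Hence $Z=Y^\circ\cap\ker u'$.

By \cite[\S3]{BB}, a line bundle on $M$ is a pair $(L,\delta)$ consisting of a line bundle $L$ on $G$ and isomorphisms $\delta_{x,g}:L_g\to L_{u(x)g}$, functorial in the points $x$ of $X$ and $g$ of $G$, such that
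\begin{equation}\label{eq:cocycle}
\delta_{x+y,g}=\delta_{x,u(y)g}\circ\delta_{y,g}.
\end{equation}
Omitting tensor signs, we put
\[
\theta_2(\cL)_{a,b}=\cL_{ab}\cL_a^{-1}\cL_b^{-1},\qquad
\theta(\cL)_{a,b,c}=\cL_{abc}\cL_{ab}^{-1}\cL_{ac}^{-1}\cL_{bc}^{-1}\cL_a\cL_b\cL_c .
\]
A cubical structure on $\cL$ is a trivialization $\tau$ of $\theta(\cL)$ that is invariant under permutations and satisfies $\tau_{ab,c,d}\tau_{a,b,d}=\tau_{a,bc,d}\tau_{b,c,d}$ \cite[Definition 6.1]{BB}. It induces the rigidification $\tau_{e,e,e}$ of $\cL_e$.

A biextension of $(M,M)$ by an abelian sheaf $F$ is a triple $\cB=(B,\beta,\beta')$. Here $B$ is a biextension of $(G,G)$ by $F$, and $\beta$, $\beta'$ are biadditive trivializations of its pullbacks to $X\times G$ and $G\times X$ that agree on $X\times X$. In any topos, the automorphisms and the isomorphism classes of such triples form the groups $\Ext^i(M\otimes^{L}M,F)$, $i=0,1$ (\cite[VII 3.6.5]{SGA7}, \cite[10.2.1]{De}). Unless we say otherwise, $F=\Gm$. Exchanging the two factors gives the transpose $\cB^t$.

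We shall use the following known facts, valid over any base.

\smallskip
\noindent\textbf{(F1) Duality.} We have $D(\cM)=[G'/Y]$, and $\Hom(M,M^*)$ is the group of classes of biextensions of $(M,M)$ (\cite[10.2]{De}, \cite[Proposition 2.3.1]{Ra}, \cite[\S2]{BB}). A morphism is \emph{symmetric} if its biextension is isomorphic to its transpose. For a cubical line bundle $\cC$, the cubical structure makes $\theta_2(\cC)$ a symmetric biextension. The resulting morphism $\varphi_\cC:M\to M^*$ is additive in $\cC$ \cite[Theorem 6.2]{BB}. If $\cC=(L,\delta)$, this biextension is $\theta_2(L)$ together with
\begin{equation}\label{eq:beta}
\beta(x,g)=\beta'(g,x)=\delta_{x,g}\,\delta_{x,e}^{-1}.
\end{equation}

\noindent\textbf{(F2) Rigidity.} A morphism of 1-motives that vanishes on all fibers is zero. This follows from the same property for lattices, tori and abelian schemes, since there are no nonzero homomorphisms between tori and abelian schemes. Moreover, every $S$-morphism $G\to Y$ factors through $S$, because $G$ has connected fibers. So every bimultiplicative map $G\times G\to\Gm$ is trivial, and biextensions have no nontrivial automorphisms.

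\smallskip
\noindent\textbf{(F3) Descent to $A$.} A rigidified line bundle on $A$ has a unique cubical structure inducing its rigidification \cite[I 2.6]{MB}. A cubical line bundle on $G$ is, \'etale locally on $S$, the pullback of one on $A$. Indeed, it descends as soon as its restriction to $T$ is trivial; this restriction is an extension of $T$ by $\Gm$, hence splits \'etale locally \cite[I 7.2.1, 7.2.2]{MB}. Pullback is an equivalence from biextensions of $(A,A)$ to biextensions of $(G,G)$ \cite[VIII 3.5]{SGA7}. A symmetric homomorphism $A\to A^*$ is \'etale locally of the form $\varphi_L$ \cite[1.2]{DP}.

\smallskip
\noindent\textbf{(F4) Seminormality} \cite{Sw}. A ring $R$ is seminormal if every solution of $b^3=c^2$ is of the form $(a^2,a^3)$ for a unique $a\in R$. Then $R$ is reduced and $\Pic(R[z])=\Pic(R)$. Every ring has a seminormalization $R\to R^{\sn}$. Its kernel is the nilradical, and it is subintegral, that is, integral and bijective on spectra and on residue fields. Any subintegral extension $R\subsetneq Q$ contains an element $b\notin R$ with $b^2,b^3\in R$. A smooth algebra over a seminormal ring is seminormal (\cite[\S5]{GT} for finitely generated rings, and in general by passage to the limit). In particular, seminormalization commutes with \'etale base change.

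\smallskip
\noindent\textbf{(F5) Patching} \cite[\S2]{Mi}. A \emph{Milnor square} $(R,R',I)$ consists of rings $R\subset R'$ with a common ideal $I$. For a flat $R$-scheme $V$, the groupoid $\PIC(V)$ is the fiber product of $\PIC(V_{R'})$ and $\PIC(V_{R/I})$ over $\PIC(V_{R'/I})$. The same therefore holds for line bundles on $M$ and for biextensions.

\smallskip
Call a ring \emph{admissible} if it is a finite product of strict henselizations of finitely generated rings at prime ideals. A finite algebra over an admissible ring is admissible. Every strictly henselian local ring is a filtered colimit of admissible local rings along local maps. The next lemma will be used three times.

\begin{lemma}\label{lem:induction}
Let $R_0$ be a finitely generated or an admissible ring. A property holds for all finite $R_0$-algebras provided that, among these algebras,
\begin{itemize}
\item[(a)] it holds for the normal ones;
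\item[(b)] it passes from $R/I$ to $R$ when $I^2=0$;
\item[(c)] it passes from $R'$, $R/I$ and $R'/I$ to $R$ for a Milnor square $(R,R',I)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $\dim R$. By (b) we may assume that $R$ is reduced. Its normalization $R'$ is finite, and the conductor $I$ contains a nonzerodivisor of $R'$. So $R/I$ and $R'/I$ have smaller dimension, and (a) and (c) apply.
\end{proof}

\section{Line bundles on torsors under a torus}\label{sec:torsors}

Let $\cX$ be an $S$-stack and $P\to\cX$ a $T$-torsor. We work on the site of schemes $U$ over $\cX$ with the \'etale topology. A function $f$ on $P_U$, or a section of the pullback of a line bundle on $U$, is \emph{homogeneous of weight} $\chi\in Y(U)$ if $f(tp)=\chi(t)f(p)$. The functions of weight $\chi$ form a line bundle $\cO(\chi)$ on $U$. The homogeneous units form a sheaf $H$, which sits in an exact sequence
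\begin{equation}\label{eq:H}
1\longrightarrow\Gm\longrightarrow H\longrightarrow Y\longrightarrow0 .
\end{equation}
Call $\chi$ \emph{primitive} if it is part of a basis of $Y$ at every geometric point of $U$. For such a $\chi$ put $V_\chi=\Spec_U\bigoplus_{n\ge0}\cO(n\chi)$. This scheme has a zero section and receives a map from $P_U$.

\begin{definition}\label{def:nil}
\begin{enumerate}
\item A \emph{homogeneous line bundle} on $P$ is an $H$-torsor on $\cX$. These form a Picard groupoid $\HLB(P)$.
\item Let $\NIL_\chi(U)$ be the Picard groupoid of line bundles on $V_\chi$ trivialized along the zero section. Consider the Picard stack associated with $U\mapsto\bigoplus_\chi\NIL_\chi(U)$, where $\chi$ runs over the primitive elements of $Y(U)$. A \emph{nil line bundle} on $P$ is a section of this stack over $\cX$. These form a Picard groupoid $\NIL(P)$.
\end{enumerate}
\end{definition}

In (2), components whose indices become equal after restriction are tensored together. In other words, we take the direct image with finite supports from the \'etale scheme of primitive characters. Extension of the structure group gives a functor $\HLB(P)\to\PIC(P)$. Pullback from the $V_\chi$ followed by tensor product gives a functor $\NIL(P)\to\PIC(P)$. Both commute with pullback along any morphism $\cX'\to\cX$.

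\begin{lemma}\label{lem:laurent}
Let $\Lambda$ be a free abelian group of finite rank. For a ring $R$ put $H(R)=R^*\times H^0(\Spec R,\Lambda)$, and let $NU(R)\subset R[z]^*$ and $N\Pic(R)\subset\Pic(R[z])$ be the kernels of evaluation at $z=0$. Consider the maps $R[z]\to R[\Lambda]$, $z\mapsto t^\chi$, for $\chi\in\Lambda$ primitive.
\begin{enumerate}
\item The induced map $H(R)\oplus\bigoplus_\chi NU(R)\to R[\Lambda]^*$ is bijective.
\item If $R$ is strictly henselian, then $\bigoplus_\chi N\Pic(R)\to\Pic(R[\Lambda])$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
All the terms commute with filtered colimits of rings.

(1) We may assume that $R$ is noetherian. Suppose first that $R$ is reduced, so that $NU(R)=0$. A unit of $R[\Lambda]$ is a monomial over each residue field. The loci where its coefficients are invertible thus form an open partition of $\Spec R$, and the unit lies in $H(R)$.

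It remains to pass from $R/I$ to $R$ when $I^2=0$. Reduction modulo $I$ is surjective on both sides. On the kernels our map is $I\oplus\bigoplus_\chi zI[z]\to I[\Lambda]$. This is bijective, because each nonzero element of $\Lambda$ is in a unique way a positive multiple of a primitive one.

(2) It suffices to prove the statement for admissible rings, which we do with Lemma \ref{lem:induction}. For a normal ring both sides vanish \cite{BM}. Both sides are unchanged by nilpotent thickenings. For a Milnor square, (F5) gives an exact sequence
\begin{multline*}
R'[\Lambda]^*\oplus(R/I)[\Lambda]^*\to(R'/I)[\Lambda]^*\to\Pic(R[\Lambda])\\
\to\Pic(R'[\Lambda])\oplus\Pic((R/I)[\Lambda])\to\Pic((R'/I)[\Lambda]).
\end{multline*}
The map $H(R')\to H(R'/I)$ is onto, since $R'$ is a finite product of local rings. So the sequence remains exact if we divide its first two terms by their subgroups of homogeneous units. The new sequence receives a map from the direct sum over $\chi$ of the analogous exact sequences for $NU$ and $N\Pic$. This map is bijective on the first two terms by (1), and on the last two by hypothesis. The five lemma concludes.
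\end{proof}

\begin{proposition}\label{prop:torsor}
The tensor product $\HLB(P)\times\NIL(P)\to\PIC(P)$ is an equivalence. If $\cX$ is a seminormal scheme, then $\NIL(P)=0$.
\end{proposition}

\begin{proof}
The functor is obtained by taking sections in a morphism of Picard stacks. We may therefore assume that $\cX$ is a scheme and check the first assertion on the stalks of its small \'etale site. Over a strict local ring $R$, the torsor $P$ becomes $\Spec R[\Lambda]$ with $\Lambda=Y(R)$. The stalk of the stack of $H$-torsors has automorphism group $H(R)$ and a single isomorphism class. The stalk of the stack of nil line bundles has automorphism group $\bigoplus_\chi NU(R)$ and group of classes $\bigoplus_\chi N\Pic(R)$. So the first assertion is Lemma \ref{lem:laurent}. The second follows from (F4).
\end{proof}

\section{D\'evissage of the Picard group of a 1-motive}\label{sec:devissage}

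We apply Section \ref{sec:torsors} to the torsor $\cM\to\ov\cM$ and denote the resulting groupoids by $\HLB(M)$ and $\NIL(M)$. Their objects can be described by descent along the \'etale covering $A\to\ov\cM$. By (F4) and Proposition \ref{prop:torsor},
\begin{equation}\label{eq:nilsn}
\NIL(M)=0\quad\text{if $S$ is seminormal.}
\end{equation}
To prove Theorem \ref{thm:split} we must compare $\HLB(M)$ with $\CUB(M)$. We show that they have the same local models.

\begin{definition}
A line bundle on $M$ is \emph{standard} if it is given as a pair $(\pi^*L,\delta)$, where $L$ is a rigidified line bundle on $A$ and, for every point $x$ of $X$, the section $\delta_x:g\mapsto\delta_{x,g}$ of $\pi^*(\mu_{\pi u(x)}^*L\otimes L^{-1})$ is homogeneous.
\end{definition}

The local homogeneous trivializations of $\pi^*L$ make a standard line bundle into an object of $\HLB(M)$.

\begin{lemma}\label{lem:standard}
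\begin{enumerate}
\item If $(\pi^*L,\delta)$ is standard, the cubical structure of $L$ induces a cubical structure on $(\pi^*L,\delta)$.
\item \'Etale locally on $S$, every object of $\CUB(M)$ arises in this way.
\item \'Etale locally on $S$, every object of $\HLB(M)$ is standard.
\item A trivialization of a standard line bundle is cubical if and only if it is homogeneous and respects the rigidification.
\end{enumerate}
\end{lemma}

\begin{proof}
We first note a criterion. A trivialization $s$ of the pullback to $G$ of a line bundle on $A$ is homogeneous if
\begin{equation}\label{eq:criterion}
s(gtt')\,s(g)=s(gt)\,s(gt')\qquad(g\in G,\ t,t'\in T).
\end{equation}
Indeed, $t\mapsto s(gt)/s(g)$ is then a character, and the resulting morphism $G\to Y$ factors through $S$.

Now consider any pair $(\pi^*L,\delta)$ with $L$ rigidified, and let $\tau$ be the pullback of the cubical structure of $L$. If some coordinate of $a\in G^3$ lies in $T$, then $\theta(\pi^*L)_a$ is canonically $L_e$ and $\tau_a$ is the rigidification. As in the proof of \cite[Theorem 7.1]{BB}, let $\theta(\delta)$ be the descent datum of $\theta(\pi^*L)$ and put
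\[
\lambda(x,a)=\tau_{u(x)a}^{-1}\circ\theta(\delta)_{x,a}\circ\tau_a\in\Gm\qquad(x\in X^3,\ a\in G^3).
\]
The section $\tau$ descends to $\cM^3$ if and only if $\lambda=1$. It is then a cubical structure, because the axioms can be checked on powers of $G$. By \eqref{eq:cocycle},
\begin{equation}\label{eq:lambda}
\lambda(x+x',a)=\lambda(x,u(x')a)\,\lambda(x',a).
\end{equation}

(1) For $x\in X(U)$ let $w(x)\in Y(A_U)=Y(U)$ be the weight of $\delta_x$. The map $w$ is additive by \eqref{eq:cocycle}. For $x\in X^3(U)$, the weight of $\lambda(x,\cdot)$ under the first factor of $T^3$ is
\[
w(x_1+x_2+x_3)-w(x_1+x_2)-w(x_1+x_3)+w(x_1)=0,
\]
and likewise for the other factors. So $\lambda(x,\cdot)$ descends to $A^3_U$, and is therefore a constant $\lambda(x)$. By \eqref{eq:lambda}, $\lambda:X^3\to\Gm$ is a homomorphism. If $x_i=0$, choose $a$ with $a_i=e$. Then $\theta(\delta)_{x,a}$ is the identity of $L_e$, so $\lambda(x)=1$. Such points $x$ generate $X^3$, whence $\lambda=1$.

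(2) By (F3) we may assume that the pullback to $G$ of the given cubical line bundle is $(\pi^*L,\tau)$. Then $\lambda=1$. At the point $((x,0,0),(g,t,t'))$ this equation is \eqref{eq:criterion} for $s=\delta_x$.

(3) An $H$-torsor on $A$ induces a $Y$-torsor on $A$. The latter is trivial on the geometric fibers of $A$, since they are normal. By proper base change for sheaves of sets \cite[XII 5.1(i)]{SGA4}, it is trivial \'etale locally on $S$. By \eqref{eq:H} the $H$-torsor then comes from a line bundle $L$ on $A$, which can be rigidified locally on $S$. The descent datum is an isomorphism of $H$-torsors, so each $\delta_x$ is homogeneous.

(4) If $s$ is homogeneous, then $\theta(s)$ has weight zero. So $\theta(s)/\tau$ is constant, equal to $s(e)\in L_e=\cO_S$. Conversely, suppose that $\theta(s)=\tau$. Then $s(e)=1$, and $\theta_2(s|_T)$ is a bimultiplicative function on $T\times T$. It is trivial by (F2). The equation $\theta(s)=\tau$ at $(g,t,t')$ now reads \eqref{eq:criterion}.
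\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
The functor in the statement commutes with base change, and it comes from a morphism of Picard stacks on $S_{\text{\'et}}$. By Lemma \ref{lem:standard}(4), the group of homogeneous units on $\cM$ is $\Gm(S)\times\CUB^0(M)$. So the functor is bijective on automorphisms, by Proposition \ref{prop:torsor}. It is locally essentially surjective by the same proposition and Lemma \ref{lem:standard}(3) and (1).

Suppose that a triple $(\cD,\cC,\cN)$ has trivial tensor product. Locally on $S$ we may assume that $\cD$ is trivial and, by Lemma \ref{lem:standard}(2), that $\cC$ is standard. By Proposition \ref{prop:torsor}, $\cN$ is trivial and $\cC$ has a homogeneous trivialization. After rescaling, this trivialization is cubical by Lemma \ref{lem:standard}(4). The functor is thus an equivalence.

For the last assertion, let $\cL=\cD\otimes\cC\otimes\cN$ and suppose that $\theta(\cL)\simeq\cD\otimes\theta(\cN)$ is trivial. For $\emptyset\ne I\subset\{1,2,3\}$ let $m_I:\cM^3\to\cM$ be the product of the coordinates in $I$. It pulls a primitive $\chi\in Y$ back to the primitive element $\chi_I\in Y^3$ with coordinates $\chi$ in $I$ and $0$ elsewhere, and $V_{\chi_I}$ is the pullback of $V_\chi$. So $m_I^*\cN$ is a nil line bundle on $M^3$ whose components are indexed by the $\chi_I$. These seven families of characters are open, closed and pairwise disjoint. Proposition \ref{prop:torsor} for $M^3$ now shows that $\cD$ and all the $m_I^*\cN$ are trivial. Restricting $m_{\{1\}}^*\cN$ to the first factor, we find that $\cN$ is trivial. Hence $\cL\simeq\cC$.
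\end{proof}

\section{Construction of $\Phi$, its kernel and its image}\label{sec:Phi}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Write $\cL\simeq\cD\otimes\cC\otimes\cN$ as in Theorem \ref{thm:split} and set
\[
\Phi(\cL)=\varphi_\cC .
\]
This is a homomorphism, it kills $\Pic(S)$, and it commutes with base change. If $S$ is normal or $T=0$, then $\cN$ is trivial and we recover \cite[Corollary 7.2]{BB}. This applies in particular to the fibers of $M$. Uniqueness follows from (F2).

Finally, let $f:M_1\to M$ be a morphism with dual $f^\vee:M^*\to M_1^*$. The formula $\Phi(f^*\cL)=f^\vee\circ\Phi(\cL)\circ f$ is clear when $\cL$ is cubical. So it holds on all fibers, and then over $S$ by (F2).
\end{proof}

\begin{lemma}\label{lem:kernel}
The groupoid of extensions of $M$ by $\Gm$ is equivalent to the full subgroupoid of $\CUB(M)$ formed by the $\cC$ with $\varphi_\cC=0$.
\end{lemma}

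\begin{proof}
An extension is a line bundle $\cC$ on $\cM$ with a symmetric trivialization $\sigma$ of $\theta_2(\cC)$ satisfying the associativity condition, which can be written
\begin{equation}\label{eq:assoc}
\frac{\sigma(ab,c)}{\sigma(a,c)\sigma(b,c)}=\frac{\sigma(a,bc)}{\sigma(a,b)\sigma(a,c)} .
\end{equation}
Let $\tau_{a,b,c}$ be this common value. The left side is symmetric in $(a,b)$ and is a coboundary in these variables, and the right side is symmetric in $(b,c)$. So $\tau$ is a cubical structure, and $\sigma$ trivializes the associated biextension.

Conversely, let $(\cC,\tau)$ be cubical with $\varphi_\cC=0$. By (F2) the biextension $\theta_2(\cC)$ has a unique trivialization $\sigma$. By uniqueness, $\sigma$ is symmetric and is preserved by cubical isomorphisms. Its biadditivity says that both sides of \eqref{eq:assoc} equal $\tau$.
\end{proof}

\begin{proposition}\label{prop:image}
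\'Etale locally on $S$, every symmetric morphism $M\to M^*$ is of the form $\varphi_\cC$.
\end{proposition}

\begin{proof}
Let $\cB=(B,\beta,\beta')$ be the corresponding biextension. By (F3) we may assume that $X=\ZZ^r$ and that $B=\theta_2(\pi^*L)$ for a rigidified line bundle $L$ on $A$. We write $L_g$ for $(\pi^*L)_g$, and $\tau$ for the cubical structure. By (F2), an isomorphism $\cB\simeq\cB^t$ is given on $B$ by the obvious symmetry of $\theta_2(\pi^*L)$. Hence $\beta'(g,x)=\beta(x,g)$.

It follows that $\sigma(x,y)=\beta(x,u(y))$ is a symmetric trivialization of $\theta_2(u^*\pi^*L)$. It is biadditive, so it satisfies \eqref{eq:assoc}. It therefore makes $u^*\pi^*L$ a commutative extension of $\ZZ^r$ by $\Gm$. This extension splits locally on $S$. We get trivializations $\psi(x)\in L_{u(x)}$ with
\[
\psi(x+y)=\beta(x,u(y))\,\psi(x)\,\psi(y).
\]
Define $\delta_{x,g}=\beta(x,g)\,\psi(x)\in L_{u(x)g}L_g^{-1}$. With $\tau'=\tau_{u(x),u(y),g}$, the biadditivity of $\beta$ gives
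\begin{align*}
\delta_{x+y,g}&=\tau'\,\beta(x,g)\,\beta(y,g)\cdot\beta(x,u(y))\,\psi(x)\,\psi(y),\\
\delta_{x,u(y)g}\,\delta_{y,g}&=\tau'\,\beta(x,u(y))\,\beta(x,g)\,\psi(x)\cdot\beta(y,g)\,\psi(y).
\end{align*}
So \eqref{eq:cocycle} holds. The section $\beta(x,\cdot)$ splits the pullback to $G$ of an extension of $A$ by $\Gm$, so it is homogeneous. Thus $\cC=(\pi^*L,\delta)$ is standard, and it is cubical by Lemma \ref{lem:standard}(1). Since $\beta(x,e)$ is the unit section, \eqref{eq:beta} shows that $\theta_2(\cC)=\cB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
On $S_{\text{\'et}}$, the map $\cC\mapsto\varphi_\cC$ goes from the Picard stack of cubical line bundles to the sheaf of symmetric morphisms. It is locally surjective by Proposition \ref{prop:image}. Its kernel is the Picard stack of the complex $M^*$, by Lemma \ref{lem:kernel} and (F1). Taking hypercohomology gives the exact sequence
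\[
0\to\Ext^1(M,\Gm)\to\CUB^1(M)\to\Hom^{\sym}(M,M^*)\stackrel{\partial}{\to}\mathbb H^1(S_{\text{\'et}},M^*).
\]
Since $\Pic(M)/\Pic(S)=\CUB^1(M)\oplus\NIL^1(M)$, this yields the sequence of the theorem.

To see that $2\partial=0$, we show that $\Phi(\Delta^*\cB)=\cB\otimes\cB^t$ for every biextension $\cB$, where $\Delta$ is the diagonal of $\cM$. By (F2) we may assume that $S$ is the spectrum of a field. The partial group laws give an isomorphism of line bundles $\theta_2(\Delta^*\cB)\simeq\cB\otimes\cB^t$ on $\cM^2$. So it suffices to show that a biextension is trivial as soon as its line bundle on $\cM^2$ has a trivialization $s$.

The unit sections allow us to view $s(a,e)$ and $s(e,b)$ as scalars. Replace $s(a,b)$ by $s(a,b)\,s(e,e)\,s(a,e)^{-1}s(e,b)^{-1}$. The two defects of additivity of $s$ are then units on $G^3$ that equal $1$ on each of the three factors. By Rosenlicht's Lemma \cite[Lemma 4.1]{BB} they are characters, so they are trivial.
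\end{proof}

\section{The Theorem of the Cube for 1-motives}\label{sec:cube}

\begin{definition}\label{def:along}
Let $W$ be a scheme and $F\subset W$ a closed subscheme of finite presentation. For an affine open subscheme $\Spec R$ of $W$, put $U=\Spec R\setminus F$ and
\[
R^\dagger=R^{\sn}\times_{\Gamma(U^{\sn},\cO)}\Gamma(U,\cO).
\]
We say that $W$ is \emph{seminormal along} $F$ if $R\to R^\dagger$ is always bijective.
\end{definition}

The formation of $R^\dagger$ commutes with \'etale base change, so the condition is \'etale local on $W$. It always holds if $F=\emptyset$ or if $W$ is seminormal. For $F=W$ it means that $W$ is seminormal. If it holds along $F_1$ and $F_2$, it holds along $F_1\cup F_2$, as one sees by removing $F_1$ and then $F_2$ and composing the two cartesian squares.

By Theorem \ref{thm:split}, the Theorem of the Cube holds for $M$ if and only if $\NIL(M)=0$. Both conditions of Theorem \ref{thm:cube} are thus \'etale local on $S$. Until the end of its proof we assume that $S=\Spec R$ and that $X$ and $Y$ are constant. For $0\ne\chi\in Y$, let $Z_\chi\subset S$ be the subscheme where $u'(\chi)$ vanishes. Its ideal $J_\chi$ is finitely generated. The condition on $Y^\circ$ says that $S$ is seminormal along each $Z_\chi$.

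For an $R$-algebra $Q$ write $\NIL(Q)=\NIL(M_Q)$. This is a functorial direct factor of $\PIC(M_Q)$, so it inherits two properties. First, it commutes with filtered colimits in $Q$, because a descent datum is given by finitely many commuting isomorphisms. Second, it satisfies (F5). In particular a Milnor square $(Q,Q',I)$ gives an exact sequence
\begin{equation}\label{eq:MV}
\NIL^0(Q')\oplus\NIL^0(Q/I)\longrightarrow\NIL^0(Q'/I)\longrightarrow\NIL^1(Q).
\end{equation}

\begin{lemma}\label{lem:vanishing}
Suppose that $R$ is noetherian and local, and let $\chi\neq0$ satisfy $Z_\chi=\emptyset$. Then $H^n(\ov\cM,\cO(\chi)\otimes_RI)=0$ for all $n$ and all finite $R$-modules $I$.
\end{lemma}

\begin{proof}
These groups are the abutment of the spectral sequence with terms $H^p(X,H^q(A,\cO(\chi)\otimes I))$. In particular they are finite $R$-modules.

Suppose first that $I$ is the residue field $k$. Up to inversion, $\cO(\chi)_k$ is the line bundle underlying the extension $u'(\chi)_k$, which is nonzero. If its class in $A^*(k)$ is nonzero, all its cohomology on $A_k$ vanishes \cite[\S8]{Mu}. Otherwise it is $\cO_{A_k}$, on which $X$ acts by translations twisted by a nontrivial character $\alpha:X\to k^*$. Translations act trivially on $H^q(A_k,\cO)$, because $A_k$ has no nontrivial linear representation. So $X$ acts on this space through $\alpha$. Each $x\in X$ then acts on $H^p(X,H^q)$ both as the identity and as $\alpha(x)$, and these groups vanish.

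In general we use induction on the dimension of the support of $I$, and we reduce to $I=R/\mathfrak p$ with $\mathfrak p$ a nonmaximal prime. Choose $f\notin\mathfrak p$ in the maximal ideal. By induction, $f$ acts bijectively on the cohomology modules. They vanish by Nakayama's Lemma.
\end{proof}

\begin{lemma}\label{lem:support}
Every element of $\NIL^0(R)$ or $\NIL^1(R)$ is \'etale locally trivial on the complement of a finite union of subschemes $Z_\chi$.
\end{lemma}

\begin{proof}
We first show that $\NIL(R)=0$ if $R$ is strictly henselian and all the $Z_\chi$ are empty. The last hypothesis can be tested at the closed point. By passage to the limit we may therefore assume that $R$ is admissible. We apply Lemma \ref{lem:induction} to the property $\NIL(Q)=0$. Condition (a) holds by \eqref{eq:nilsn}, and (c) holds by patching.

For (b), let $I\subset Q$ be an ideal of square zero. Consider the line bundles on $M_Q$ that are trivialized over $Q/I$. Their automorphisms and their isomorphism classes form the groups
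\[
H^i(\cM,\cO\otimes I)=\bigoplus_{\chi\in Y}H^i(\ov\cM,\cO(\chi)\otimes I),\qquad i=0,1.
\]
By Lemma \ref{lem:vanishing} only $\chi=0$ contributes. So all these objects and automorphisms are pulled back from $\ov\cM$, and they lie in the factor $\HLB$ of Proposition \ref{prop:torsor}. Hence the groupoid of nil line bundles trivialized over $Q/I$ is zero, which gives (b).

Now let $R$ be arbitrary. The set of points near which the given element is \'etale locally trivial is open. By what precedes, its complement is covered by the $Z_\chi$. In the constructible topology this complement is compact and each $Z_\chi$ is open, so finitely many of them suffice.
\end{proof}

The character $\chi$ extends to a morphism $\tilde\chi:M\to\Gm$ over $Z_\chi$. Let $a$ be an element of an $R$-algebra $Q$ with $a^2=0$ and $J_\chi a=0$. Then $a\tilde\chi$ is a well-defined section of $\cO(\chi)$ on $\ov\cM_Q$. If $\chi$ is a positive multiple of the primitive character $\chi_0$, then $1+a\tilde\chi$ is a unit on $V_{\chi_0}$ that equals $1$ on the zero section. We obtain an element
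\begin{equation}\label{eq:unit}
1+a\tilde\chi\in\NIL^0(Q),\quad\text{whose value at $e$ is $1+a$.}
\end{equation}

\begin{lemma}\label{lem:NIL0}
For an $R$-algebra $Q$, we have $\NIL^0(Q)=0$ if and only if no nonzero nilpotent element of $Q$ is killed by one of the ideals $J_\chi$.
\end{lemma}

\begin{proof}
If there is such an element, one of its powers is nonzero of square zero, and \eqref{eq:unit} applies. Suppose that there is none, and let $f\in\NIL^0(Q)$. Let $\mathfrak n$ be the nilradical of $Q$ and let $\Spec E$ be an affine open subscheme of $G_Q$. By \eqref{eq:nilsn} we have $f-1\in\mathfrak n\otimes_QE$. By Lemma \ref{lem:support}, $f-1$ is killed by a product of ideals $J_\chi$. But $E$ is flat and $J_\chi$ is finitely generated, so no nonzero element of $\mathfrak n\otimes_QE$ is killed by $J_\chi$. Hence $f=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
\emph{The condition is sufficient.} Suppose that $S$ is seminormal along each $Z_\chi$. Let $U$ be the complement of a finite union of these. Tensoring the equality $R=R^\dagger$ with flat modules gives the following gluing property. For a line bundle on $G$, a section over $G_U$ and a section over $G_{S^{\sn}}$ that agree over $G_{U^{\sn}}$ come from a unique section over $G$.

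An element of $\NIL^0(R)$ equals $1$ over $S^{\sn}$ by \eqref{eq:nilsn}, and over a suitable $U$ by Lemma \ref{lem:support}. So it equals $1$. The same argument applies over every affine \'etale $S$-scheme.

Now let $\cN\in\NIL(R)$. It is \'etale locally trivial over a suitable $U$. Its local trivializations are unique, so they glue over $U$. It also has a trivialization over $S^{\sn}$, and the two agree over $U^{\sn}$ by \eqref{eq:nilsn}. They come from a section of $\cN$ over $G$. This section is $X$-invariant by uniqueness, and it vanishes nowhere because $S^{\sn}\to S$ is surjective. So $\cN$ is trivial as a line bundle, hence also as a nil line bundle by Theorem \ref{thm:split}.

\emph{The condition is necessary.} Suppose that $\NIL(R)=0$. Fix $\chi\ne0$, put $J=J_\chi$ and $U=S\setminus Z_\chi$, and form $R^\dagger$. The kernel of $R\to R^\dagger$ consists of the nilpotent elements killed by a power of $J$. It vanishes by Lemma \ref{lem:NIL0}. Assume, for a contradiction, that $R\ne R^\dagger$.

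The kernel of $R^\dagger\to R^{\sn}$ is the nilradical of $R^\dagger$, and it identifies with the nilradical of $\Gamma(U,\cO)$. So $R\subset R^\dagger$ is subintegral. By (F4) there is $b\in R^\dagger\setminus R$ with $b^2,b^3\in R$. The module $R^\dagger/R$ vanishes on $U$. After multiplying $b$ by a suitable element of a power of $J$, we may therefore also assume that $Jb\subset R$. Put
\[
R'=R+Rb,\qquad I=\{r\in R: rb\in R\}.
\]
Then $I$ is a proper ideal of both $R$ and $R'$, and it contains $J$ and $b^2$. If $r+r'b\in I$ with $r,r'\in R$, then $r'\in I$, and hence $r\in I$. So $R'/I$ is the ring of dual numbers $(R/I)[\varepsilon]$, where $\varepsilon$ is the class of $b$.

We claim that $\NIL^0(R')=0$. The condition of Lemma \ref{lem:NIL0} holds for $R$. It passes to localizations of $R$, since the ideals involved are finitely generated. So it holds for $\Gamma(U,\cO)$. The nilradical of $R'$ embeds in that of $\Gamma(U,\cO)$, so the condition holds for $R'$, and the claim follows.

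By \eqref{eq:MV}, the map $\NIL^0(R/I)\to\NIL^0((R/I)[\varepsilon])$ is now surjective. But $J\varepsilon=0$, so \eqref{eq:unit} provides the element $1+\varepsilon\tilde\chi$. Its value $1+\varepsilon$ at $e$ does not lie in $R/I$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cube}]
(1) If $S$ is seminormal, so is $Y^\circ$. Conversely, for $M=\Gm$ we have $Z=Y^\circ$, a disjoint union of copies of $S$.

(2) The condition means that $Z=\emptyset$. It is stable under base change, so it is sufficient. If it fails at a geometric point $\Spec k\to S$, then \eqref{eq:unit} gives a nontrivial element of $\NIL^0(k[\varepsilon])$.
\end{proof}

\begin{example}
Let $q\in R^*$ and let $M=[\ZZ\to\Gm]$ be given by $1\mapsto q$. Then $J_n=(q^n-1)$. For $R=k[\varepsilon]$, the Theorem of the Cube holds if and only if the image of $q$ in $k$ is not a root of unity. For $R=k[x^2,x^3][q^{\pm1}]$, the element $q^n-1$ is a nonzerodivisor on $R^{\sn}/R\simeq k[q^{\pm1}]$, so $R^\dagger=R$. The Theorem of the Cube then holds, although every $Z_n$ contains points where $R$ is not seminormal.
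\end{example}

\section{Semi-abelian schemes of varying toric rank}\label{sec:degenerate}

In this section $M=[X\to G]$ is as in Theorem \ref{thm:degenerate}. The group $\Hom(\cM,D(\cM))$ of classes of additive functors is $\Ext^1(M\otimes^LM,\Gm)$, the group of classes of biextensions of $(M,M)$. Over an artinian ring, $G$ is an extension of an abelian scheme by a torus \cite[Chapter I, \S2]{FC}, so Theorem \ref{thm:main} applies. We will show that the obstructions to constructing $\Phi(\cL)$ can be detected over such rings.

Suppose that $S=\Spec R$ is noetherian and $X=\ZZ^r$. We use the site of smooth $R$-schemes $V$ with the Zariski topology. An $R$-module $I$ defines a sheaf $\tilde I:V\mapsto\Gamma(V,I\otimes_R\cO_V)$, and $I\mapsto\tilde I$ is exact. Put $E^i(I)=\Ext^i(M\otimes^LM,\tilde I)$.

\begin{lemma}\label{lem:E}
We have $E^0(I)=E^1(I)=0$ for all $I$. Consequently $E^2$ preserves injections.
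\end{lemma}

\begin{proof}
These groups describe the biextensions of $(M,M)$ by $\tilde I$. Such a biextension is given by a torsor on $G^2$ and finitely many isomorphisms and relations on powers of $G$. So $E^0$ and $E^1$ commute with filtered colimits.

Let $I=k$ be the residue field of a prime $\mathfrak p$. We then deal with biextensions of $(M_k,M_k)$ by $\Ga$. Let $A$ be the abelian quotient of $G_k$. Over any $k$-algebra $Q$, a torus has no nonzero homomorphism to $\Ga$ and no nontrivial extension by $\Ga$. Hence $\Hom(G_Q,\Ga)=0$ and
\[
\Ext^1(G_Q,\Ga)=\Ext^1(A_Q,\Ga)=H^1(A,\cO_A)\otimes_kQ .
\]
A biextension of $(G_k,G_k)$ by $\Ga$ is thus classified by a homomorphism from $G_k$ to a vector group, which must be zero. Its trivializations over $G_k\times G_k$, $X\times G_k$ and $G_k\times X$ are unique. So $E^0(k)=E^1(k)=0$.

From $R/\mathfrak p\subset k$ we get $E^0(R/\mathfrak p)=0$. Prime filtrations and colimits then give $E^0=0$. Hence $E^1$ is left exact, and the same argument gives $E^1=0$.
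\end{proof}

For an $R$-algebra $Q$ let $\UU_Q$ be the sheaf $V\mapsto\Gamma(V_Q,\cO)^*$. A $\UU_Q$-torsor on $V$ is the same as a line bundle on $V_Q$ that is trivial locally on $V$. When $Q$ is a quotient of $R$, every line bundle on $V_Q$ has this property. An ideal $I\subset Q$ of square zero gives an exact sequence
\begin{equation}\label{eq:U}
0\longrightarrow\tilde I\longrightarrow\UU_Q\longrightarrow\UU_{Q/I}\longrightarrow0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:degenerate}]
Let $\cL$ be a line bundle on $\cM$. We prove the following two statements.
\begin{itemize}
\item[(U)] Biextensions of $(M,M)$ have no nontrivial automorphisms, and a biextension whose fibers over $S$ are all trivial is trivial.
\item[(E)] There is a biextension whose fiber at every $s\in S$ is $\Phi(\cL_s)$.
\end{itemize}
They give the existence and uniqueness of $\Phi(\cL)$. By (U), the remaining assertions can be checked on fibers, where they follow from Theorem \ref{thm:main}.

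Suppose first that $S=\Spec R$ with $R$ finitely generated, and that $X=\ZZ^r$. We apply Lemma \ref{lem:induction} to the conjunction of (U) and (E). In each step we take the ring under consideration as the base.

(a) Let $R$ be a normal domain. Then (E) follows from \cite[Theorem 7.1]{BB}. Automorphisms are trivial, because they are trivial on the generic fiber. Let $\sigma$ be a trivialization of a biextension on the generic fiber. The divisor of $\sigma$ on the normal scheme $G\times G$ is the pullback of a Weil divisor of $S$, since the fibers of $G\times G$ are integral. At the origin, $\sigma$ is the unit section of the biextension, so this divisor is zero. Thus $\sigma$ extends to a trivialization over $S$, and the required compatibilities hold by density.

(b) Let $I\subset R$ have square zero, and assume (U) and (E) over $R/I$. Then (U) over $R$ follows from \eqref{eq:U} and Lemma \ref{lem:E}. Let $\cB_0$ be the biextension over $R/I$ given by (E). By \eqref{eq:U}, the obstruction to lifting it to $R$ is a class $o\in E^2(I)$. By primary decomposition, for large $n$ the map
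\[
R\longrightarrow Q=\prod_{\mathfrak p\in\operatorname{Ass}R}R_{\mathfrak p}/\mathfrak p^nR_{\mathfrak p}
\]
is injective. By Lemma \ref{lem:E}, so is $E^2(I)\to E^2(IQ)$. The image of $o$ is the obstruction to lifting $(\cB_0)_{Q/IQ}$ to a biextension by $\UU_Q$.

The ring $Q$ is artinian, so Theorem \ref{thm:main} provides a biextension $\Phi(\cL_Q)$. By (F2) its reduction modulo $IQ$ is $(\cB_0)_{Q/IQ}$. Its line bundle is trivial on $V_Q$ for each affine open $V\subset G\times G$ over which that of $\cB_0$ is trivial. So it is a biextension by $\UU_Q$, and it is the required lift. Hence $o=0$, which proves (E) over $R$.

(c) For a Milnor square $(R,R',I)$, statement (U) follows from (F5). The biextensions given by (E) over $R'$ and $R/I$ become isomorphic over $R'/I$ by (U). They patch by (F5), which gives (E) over $R$.

Now let $S$ be arbitrary. Statement (U) can be proved \'etale locally on $S$, and so can (E) once (U) is known. We may thus assume that $S$ is affine and $X=\ZZ^r$. Then $M$, $\cL$ and any given biextension or automorphism descend to a finitely generated subring $R_0$.

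Consider two properties of a point of $\Spec R_0$: that the fiber of $G$ is semi-abelian, and that in addition the fiber of the given biextension is trivial. Each is insensitive to field extensions. Each spreads from a point to an open subset of its closure, so it defines an ind-constructible set. If such a set contains the image of $S$, it becomes the whole spectrum after enlarging $R_0$ \cite[8.3.4]{EGA}. This reduces (U) and (E) to the finitely generated case.
\end{proof}

\begin{thebibliography}{SGA7}

\bibitem[BM]{BM} H. Bass and M. P. Murthy, \emph{Grothendieck groups and Picard groups of abelian group rings}, Ann. of Math. 86 (1967), 16--73.

\bibitem[BB]{BB} C. Bertolin and S. Brochard, \emph{Morphisms of 1-motives defined by line bundles}, Int. Math. Res. Not., doi:10.1093/imrn/rny139; arXiv:1604.02381. We cite the arXiv version in which the introduction is Section 1.

\bibitem[BG1]{BG1} C. Bertolin and F. Galluzzi, \emph{Brauer groups of 1-motives}, arXiv:1705.01382.

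\bibitem[BG2]{BG2} C. Bertolin and F. Galluzzi, \emph{A note on divisorial correspondences of extensions of abelian schemes by tori}, arXiv:1902.07448.

\bibitem[Br]{Br} L. Breen, \emph{Fonctions th\^eta et th\'eor\`eme du cube}, Lecture Notes in Math. 980, Springer, 1983.

\bibitem[Da]{Da} J. F. Davis, \emph{Some remarks on Nil groups in algebraic $K$-theory}, arXiv:0803.1641.

\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974), 5--77.

\bibitem[DP]{DP} P. Deligne and G. Pappas, \emph{Singularit\'es des espaces de modules de Hilbert, en les caract\'eristiques divisant le discriminant}, Compositio Math. 90 (1994), 59--79.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).

\bibitem[FC]{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

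\bibitem[GT]{GT} S. Greco and C. Traverso, \emph{On seminormal schemes}, Compositio Math. 40 (1980), 325--365.

\bibitem[HW]{HW} C. Haesemeyer and C. Weibel, \emph{Module structure of the $K$-theory of polynomial-like rings}, arXiv:2209.04029.

\bibitem[Mi]{Mi} J. Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Studies 72, Princeton, 1971.

\bibitem[MB]{MB} L. Moret-Bailly, \emph{Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque 129 (1985).

\bibitem[Mu]{Mu} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[PS]{PS} B. Poonen and M. Stoll, \emph{The Cassels--Tate pairing on polarized abelian varieties}, Ann. of Math. 150 (1999), 1109--1149.

\bibitem[Ra]{Ra} M. Raynaud, \emph{1-motifs et monodromie g\'eom\'etrique}, Ast\'erisque 223 (1994), 295--319.

\bibitem[Ri]{Ri} G. Ribeiro, \emph{A moduli space of character sheaves}, arXiv:2602.02664.

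\bibitem[SGA4]{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, tome 3, Lecture Notes in Math. 305, Springer, 1973.

\bibitem[SGA7]{SGA7} A. Grothendieck et al., \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, Springer, 1972.

\bibitem[Sw]{Sw} R. G. Swan, \emph{On seminormality}, J. Algebra 67 (1980), 210--229.

\bibitem[We]{We} C. Weibel, \emph{Pic is a contracted functor}, Invent. Math. 103 (1991), 351--377.

\end{thebibliography}

\end{document}
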